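\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}

\title{The width of the percolated hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider the tree-width of the random subgraph $Q^d_p$ of the hypercube for all supercritical $p$. Let $B$ be the size of a middle layer of the cube. When $\frac{1+\epsilon}{d}\le p\le 2^{-d}B$, we show that the tree-width is typically $\left(\frac23+o(1)\right)y^2p2^d$, where $y$ is the density of the giant component. When $p\ge 2^{1-d}B\approx 1.6/\sqrt d$, it is typically $(1+o(1))B$, so that $Q^d_p$ is asymptotically as wide as the whole cube. In particular, the tree-width has order $2^d\min\{p,d^{-1/2}\}$ for every $p\geq \frac{1+\epsilon}{d}$. The same results hold for path-width. At the transition, the proof rests on an isoperimetric inequality in which a Gaussian perimeter and an edge-boundary are added together.
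\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
The \emph{tree-width} $\tw(G)$ and the \emph{path-width} $\pw(G)$ of a graph measure how small its separators can be kept while it is cut up along a tree or a path. For the binomial random graph, the tree-width is linear in the number of vertices as soon as there is a giant component, as shown by Lee, Lee and Oum \cite{LLO}. Do, Erde and Kang \cite{DEK} determined its order close to the critical point.

In this paper the host graph is the \emph{hypercube} $Q^d$. Its vertex set is $\{-1,1\}^d$, and two vertices are adjacent if they differ in one coordinate. Any layer of the cube is a separator, and the largest layer has size
\[
B:=\binom{d}{\lfloor d/2\rfloor}=(\gamma+o(1))\frac{2^d}{\sqrt d},\qquad\text{where }\gamma:=\sqrt{2/\pi}.
\]
Building on work of Harper \cite{Harper66}, Chandran and Kavitha proved the following; see \cite{WCLL} for extensions.

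\begin{theorem}[\cite{CK}]\label{t:CK}
We have $\pw(Q^d)=\sum_{m=0}^{d-1}\binom{m}{\lfloor m/2\rfloor}=(1+o(1))B$ and $\tw(Q^d)=\Theta(B)$.
\end{theorem}

The \emph{percolated hypercube} $Q^d_p$ contains each edge of $Q^d$ independently with probability $p$. An event holds \emph{with high probability} (whp) if its probability tends to one as $d\to\infty$. Let $y(c)$ be the survival probability of a Poisson$(c)$ branching process, and put $y(\infty)=1$. The giant component was found by Ajtai, Koml\'os and Szemer\'edi, and by Bollob\'as, Kohayakawa and {\L}uczak.

\begin{theorem}[\cite{AKS,BKL}]\label{t:giant}
If $c>1$ is constant and $p=\frac cd$, then whp the largest component of $Q^d_p$ has $(y(c)+o(1))2^d$ vertices.
\end{theorem}

Erde, Kang and Krivelevich \cite{EKK} showed that the expansion of this component is inverse polynomial in $d$. Diskin, Erde, Kang and Krivelevich \cite{DEKK} obtained vertex-expansion $\Omega\big(\frac1{d\log d}\big)$ for its large subsets, and a bound of this form is now known for a wide class of host graphs \cite{DKKM}. Recently, Anastos, Diskin, Lichev and Zhukovskii found the correct order of the edge-expansion.

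\begin{theorem}[{\cite[Theorem 3]{ADLZ}}]
Let $c>1$ and $\delta>0$ be constant and let $p=\frac cd$. Then whp every subset $A$ of the giant component with $\delta y(c)2^d\le|A|\le(1-\delta)y(c)2^d$ is left by $\Omega(|A|/d)$ edges.
\end{theorem}

These results show that for $p=\frac cd$ the tree-width has order $2^d/d$, up to at most a logarithmic factor. They give no leading constant, and they do not say how the tree-width grows to order $2^d/\sqrt d$ as $p$ increases. In particular, they leave open how many random edges the cube needs in order to keep its width.

\subsection{Main results}
We determine the tree-width and the path-width of $Q^d_p$ asymptotically for all $p\ge\frac{1+\epsilon}{d}$ outside an interval whose endpoints differ by a factor of two. Below this interval the width is governed by edge cuts.

\begin{theorem}\label{t:sparse}
Let $\epsilon>0$ be constant and let $\frac{1+\epsilon}{d}\le p\le 2^{-d}B$. Then whp both $\tw(Q^d_p)$ and $\pw(Q^d_p)$ equal
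\[
\left(\frac23+o(1)\right)y(pd)^2\,p\,2^d .
\]
\end{theorem}

Above it, deleting edges has no first order effect, even when almost all of them are deleted.

\begin{theorem}\label{t:dense}
Let $2^{1-d}B\le p\le 1$. Then whp both $\tw(Q^d_p)$ and $\pw(Q^d_p)$ equal $(1+o(1))B$.
\end{theorem}

For the remaining values of $p$ we do not find the leading constant. However, by monotonicity both parameters then lie whp between $\left(\frac23-o(1)\right)B$ and $(1+o(1))B$, so their order is known throughout.

\begin{corollary}
Let $\epsilon>0$ be constant and let $\frac{1+\epsilon}{d}\le p\le1$. Then whp both $\tw(Q^d_p)$ and $\pw(Q^d_p)$ are $\Theta\left(2^d\min\{p,d^{-1/2}\}\right)$.
\end{corollary}

We note that Angel and Benjamini \cite{AB} found a transition at the same scale $p=d^{-1/2}$ for the metric distortion of $Q^d_p$.

\subsection{Techniques and outline of the paper}
A graph of small tree-width has a small separator which splits it into three balanced parts, so our task is to rule out such separators. A direct union bound does not give the right answer, but it shows that few edges of $Q^d$ join different parts. For small $p$ even this step needs care. There we expose the edges in two rounds and count only partitions that respect the components of the first round. This technique is due to Luczak and McDiarmid \cite{LM}, and was applied to tree-width by Do, Erde and Kang \cite{DEK}.

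A partition with few crossing edges has most of its Fourier weight on low levels. It is therefore close to a member of a fixed family of only $\exp(2^{d/2})$ partitions. For each member of this family we build an obstruction to small separators, and the obstruction fails so rarely that a second union bound is possible.

For $p=o(d^{-1/2})$ the obstruction is a collection of disjoint connected subgraphs, each joining two parts. For $p=\Theta(d^{-1/2})$ we combine a matching in the influential directions with a flow in the other directions, which we obtain from Bobkov's inequality \cite{Bobkov}. The resulting bound (Theorem \ref{t:mixed}) mixes vertex- and edge-boundary. Deterministic inequalities of this kind go back to Talagrand \cite{Talagrand} and were studied by Kahn and Park \cite{KP} and by Durcik, Ivanisvili, Roos and Xie \cite{DIRX}. We also use Ledoux's semigroup argument \cite{Ledoux} to pass from small perimeter to noise stability, and Friedgut's hypercontractive argument \cite{Friedgut} to discard directions of small influence.

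Section \ref{s:pre} collects our tools. We prove Theorem \ref{t:dense} in Section \ref{s:dense} and Theorem \ref{t:sparse} in Section \ref{s:sparse}. We close with some questions in Section \ref{s:disc}.

\subsection*{Notation}
We write $V=\{-1,1\}^d$ and $n=2^d$, and $x^i$ is the vertex $x$ with its $i$th coordinate flipped. The uniform measure on a cube is $\mu$. Integrals and norms $\|\cdot\|_r$ refer to $\mu$, whereas $\mathbb P$ and $\E$ refer to other random choices. Euclidean length is $|\cdot|$, and $\|x\|$ is the distance from $x\in\mathbb R$ to the nearest integer. Logarithms are natural.

\section{Preliminaries}\label{s:pre}
A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in some bag and the bags containing any given vertex form a non-empty subtree. The tree-width is the least possible value of the largest bag size minus one. The path-width is defined in the same way with the tree required to be a path, so $\tw(G)\le\pw(G)$.

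A \emph{separation} of $G$ is a partition $(S,A_1,A_2,A_3)$ of $V(G)$, possibly with empty parts, such that no edge joins two different sets $A_j$. The following lemma is standard, see \cite{RS}.

\begin{lemma}\label{l:sep}
Let $\emptyset\ne X\subseteq V(G)$ and $0<\alpha<1$. Then $G$ has a separation with $|S|\le\tw(G)+1$, with $|A_1\cap X|,|A_2\cap X|\le\alpha|X|$, and with $|A_3\cap X|\le(1-\alpha)|X|$.
\end{lemma}
\begin{proof}
Root an optimal tree-decomposition, and duplicate bags so that every node has at most two children. Let $V_t$ be the union of the bags at or below $t$, and take a lowest node $t$ with $|V_t\cap X|>\alpha|X|$. Let $S$ be its bag, let $A_1,A_2$ be the sets $V_{t'}\setminus S$ for its children $t'$, and let $A_3=V(G)\setminus V_t$.
\end{proof}

We will use the edge-isoperimetric theorem for the cube \cite{Harper64,Hart}. It states that initial segments of the binary order have the fewest boundary edges among all sets of their size. Put
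\[
\tau(x)=\min\{2x,1-x\}\qquad\text{and}\qquad\Lambda(x_1,x_2)=\tfrac12\big(\tau(x_1)+\tau(x_2)+\tau(x_1+x_2)\big).
\]
Then $\Lambda\le1$, and
\begin{equation}\label{e:Lambda}
\Lambda(x_1,x_2)=\tfrac12(1+x_1+x_2)\ge\tfrac23\qquad\text{whenever }x_1,x_2\le\tfrac13\le x_1+x_2 .
\end{equation}

\begin{lemma}\label{l:edge}
At most $\frac23n$ edges of $Q^d$ leave any initial segment of the binary order. At least $\tau(\mu(A))n$ edges leave any set $A\subseteq V$.
\end{lemma}
\begin{proof}
Counting direction by direction, the initial segment of measure $x$ is left by $T(x)n$ edges, where $T(x)=\sum_{k\ge0}2^{-k}\|2^kx\|$ is the Takagi function. We have $T(x)=\|x\|+\frac12\|2x\|+\frac14T(4x)$. The first two terms sum to at most $\frac12$, so $T\le\frac23$.

They sum to $2x$ for $x\le\frac14$ and to at least $1-x$ for $x\ge\frac12$, so $T(x)\ge\tau(x)$ in these cases. For dyadic $x\in(\frac14,\frac12)$, induction on the denominator gives $T(x)=\frac12+\frac14T(4x-1)\ge\frac12+\frac14\tau(4x-1)=\tau(x)$.
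\end{proof}

We next recall some analysis on the cube; see \cite{OD}. For $f=\sum_{T\subseteq[d]}\hat f(T)\chi_T$, where $\chi_T=\prod_{i\in T}x_i$, let
\[
\partial_if(x)=\tfrac12x_i\big(f(x)-f(x^i)\big),\qquad P_tf=\sum_Te^{-t|T|}\hat f(T)\chi_T,\qquad \Inf(f)=\sum_i\int|\partial_if| .
\]
Write $\nabla f=(\partial_if)_i$. The operator $P_t$ is a self-adjoint averaging operator, $\partial_iP_t=e^{-t}P_t\partial_i$, and $\int|\nabla f|^2=\sum_T|T|\hat f(T)^2$. Hypercontractivity states that
\begin{equation}\label{e:hyper}
\|P_{t/2}f\|_{1+e^t}\le\|f\|_2\qquad\text{and}\qquad\|P_{t/2}f\|_2\le\|f\|_{1+e^{-t}} .
\end{equation}

A \emph{field} is a vector $u=(u_1,\dots,u_d)$ of functions on $V$ with $u_i(x)=u_i(x^i)$, that is, a function on the edges. We put $\dv u=\sum_ix_iu_i$, so that $\int f\dv u=\sum_i\int u_i\,\partial_if$. The Fourier coefficient of $\dv u$ at $T$ is $\sum_{i\in T}\hat u_i(T\setminus\{i\})$, and so by Cauchy--Schwarz
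\begin{equation}\label{e:div}
\|\dv u\|_2^2\le\sum_i\int\left(u_i^2+|\nabla u_i|^2\right).
\end{equation}

\begin{lemma}\label{l:heat}
Let $f\colon V\to[0,1]$ and $t>0$. Then $|\nabla P_tf|\le(8t)^{-1/2}$ everywhere. The field $u=\nabla\int_0^tP_sf\,ds$ satisfies $|u|\le\sqrt t$, $|u_i|\le\frac t2$ and $\dv u=f-P_tf$.
\end{lemma}
\begin{proof}
Fix $x$, let $\rho=e^{-t}$, and let $z\in V$ have independent coordinates with means $\rho x_i$. The variables $\bar z_i=(z_i-\rho x_i)/\sqrt{1-\rho^2}$ are orthonormal, and $\partial_iP_tf(x)=\rho(1-\rho^2)^{-1/2}\,\E[f(z)\bar z_i]$. Since $f(z)$ has variance at most $\frac14$, Bessel's inequality gives $|\nabla P_tf|^2\le\frac1{4(e^{2t}-1)}\le\frac1{8t}$. The other claims follow by integration, using $|\partial_iP_sf|\le\frac12$ and $\dv\nabla\chi_T=|T|\chi_T$.
\end{proof}

Let $I=\varphi\circ\Phi^{-1}$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function. This function is concave on $[0,1]$, symmetric about $\frac12$ and zero at the endpoints. Hence $|I(x)-I(x')|\le I(|x-x'|)$.

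\begin{theorem}[Bobkov \cite{Bobkov}]\label{t:bobkov}
Every $f\colon\{-1,1\}^k\to[0,1]$ satisfies
\[
I\Big(\int f\Big)\le\int\sqrt{I(f)^2+|\nabla f|^2}\le\int I(f)+\int|\nabla f| .
\]
\end{theorem}

For $a\in[0,1]^3$ with $a_1+a_2+a_3=1$ we put $\Psi(a)=\big(2\sum_jI(a_j)^2\big)^{1/2}$. The next lemma is elementary, and is proved in Appendix \ref{a:psi}.

\begin{lemma}\label{l:psi}
We have $\Psi(a)\ge\gamma\sum_j\|a_j\|$ and $\Psi(a)\ge\frac32\gamma\sum_ja_j(1-a_j)$.
\end{lemma}

A \emph{labelling} is a map $g\colon V\to\{1,2,3\}$, and $g_j$ is the indicator function of $g^{-1}(j)$. An edge is \emph{bichromatic} if its ends have different labels, and $b(g)$ is the proportion of the edges of $Q^d$ which are bichromatic. Given also a separation, the \emph{defect set} of $g$ is
\[
D(g)=\{x\in V: x\notin A_{g(x)}\}\supseteq S .
\]

\begin{lemma}\label{l:net}
For large $d$ and every $\beta\ge\frac1d$ there is a family $\cG_\beta$ of at most $\exp(2^{d/2})$ labellings $g$ with $b(g)\le\beta$, such that every labelling $f$ with $b(f)\le\beta$ satisfies $\mu(f\ne g)\le25\beta$ for some $g\in\cG_\beta$.
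\end{lemma}
\begin{proof}
Take a maximal family of labellings with $b\le\beta$, any two of which differ on a set of measure more than $25\beta$. The corresponding vectors $(g_1,g_2,g_3)$ have $L^2$-norm one and mutual distances at least $\sqrt{50\beta}$. Since $\sum_j\int|\nabla g_j|^2=\frac d2b(g)$, each has Fourier weight at most $5\beta$ above level $\frac d{10}$. Their projections onto the lower levels are therefore at mutual distance at least $2\sqrt\beta\ge2/\sqrt d$. They lie in the unit ball of a space of dimension $N\le3\cdot2^{0.47d}$, so by comparing volumes there are at most $(1+\sqrt d)^N$ of them.
\end{proof}

We say that an event holds \emph{with overwhelming probability} (wop) if it fails with probability at most $\exp(-2^{0.6d})$ for large $d$. Thus a statement which holds wop for each $g\in\cG_\beta$ holds whp for all of them. Call a function of independent random variables indexed by $E(Q^d)$ \emph{tame} if changing one variable changes it by at most $2^{o(d)}$. By the bounded differences inequality \cite{McD},
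\begin{equation}\label{e:tame}
\text{every tame $Y$ satisfies $|Y-\E Y|\le2^{0.9d}$ wop.}
\end{equation}
The failure probability here is in fact at most $\exp(-2^{0.7d})$, so we may use \eqref{e:tame} for boundedly many variables at once.

Finally, suppose that $pd\to c\in(1,\infty)$, and that $M\to\infty$ with $M\le d^2$. Then, for each vertex $v$,
\begin{equation}\label{e:local}
\mathbb P\big(v\text{ lies in a component of $Q^d_p$ of order at least }M\big)=y(c)+o(1).
\end{equation}
The lower bound follows from Theorem \ref{t:giant} and symmetry. The upper bound holds because the component of $v$ is dominated by a Bin$(d,p)$ branching process.

\section{The transition: Proof of Theorem \ref{t:dense}}\label{s:dense}
Throughout this section $G=Q^d_p$ and $p\sqrt d\to\lambda\in(0,\infty)$. Our aim is the following inequality.

\begin{theorem}\label{t:mixed}
Let $\eta>0$. Then whp, for every separation of $G$ with $\mu(S)\le d^{-1/2}$, there are $J\subseteq[d]$ and $a=(a_1,a_2,a_3)\colon\{-1,1\}^J\to[0,1]^3$ with $\sum_ja_j=1$, such that $|\int a_j-\mu(A_j)|\le\eta$ for each $j$ and
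\[
\sqrt d\,\mu(S)\ge\int\Psi(a)+\frac\lambda2\sum_j\Inf(a_j)-\eta .
\]
\end{theorem}

A \emph{flow} is a triple $u=(u^1,u^2,u^3)$ of fields with $\sum_j|u^j|^2\le1$ everywhere. It \emph{avoids} $J$ if $u_i^j=0$ for all $i\in J$ and all $j$. We define
\[
W_u(x)=\sum_i\max_j\big(-x_iu^j_i(x)\big)_+\le\sqrt d\qquad\text{and}\qquad\vartheta(u)=\sum_{i,j}\int(u^j_i)^4\le1 .
\]
The function $W_u$ bounds the amount of flow that a vertex of a separator can intercept. We first construct a good flow for each noise stable labelling. A bar denotes averaging over the coordinates outside $J$.

\begin{lemma}\label{l:flow}
For all $\sigma,t\in(0,1)$ there is $K$ with the following property. Let $g$ be a labelling with $\|g_j-P_tg_j\|_1\le\delta\le\frac12$ for each $j$. Then there are a set $J$ with $|J|\le K$ and a flow $u$ avoiding $J$ such that, with $a_j=\overline{g_j}$,
\begin{enumerate}[(i)]
\item $\vartheta(u)\le\sigma^4$, and $\|\dv u^j\|_2\le K$ for each $j$;
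\item $\sum_j\int g_j\dv u^j\ge\frac1{\sqrt2}\int\Psi(a)-6I(\delta)-2\sigma$;
\item $\int_{S'}W_u\le\sqrt{d/2}\,\mu(S')+Kd^{-1/10}$ for every $S'\subseteq V$ with $\mu(S')\le d^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_j=P_tg_j$. Since $\sum_j\|g_j\|_2^2=1$, we have $\sum_{i,j}\|\partial_iP_{t/2}g_j\|_2^2\le\frac1t$. For $\zeta\in(0,1)$, let $J$ be the set of $i$ with $\sum_j\|\partial_iP_{t/2}g_j\|_2^2>\zeta$, so that $|J|\le\frac1{t\zeta}$. In the rest of the proof $i$ ranges over $[d]\setminus J$. As $|\partial_ih_j|\le1$ and $2+t\le1+e^t\le4$, it follows from \eqref{e:hyper} that
\[
\Gamma:=\sum_{i,j}\int(\partial_ih_j)^4\le\sum_{i,j}\|\partial_iP_{t/2}g_j\|_2^{1+e^t}\le\frac{\zeta^{t/2}}t .
\]
We fix $\zeta=\zeta(\sigma,t)$ so that $\Gamma\le\sigma^8t^2/3$. Let $r_i=\sum_j(\partial_ih_j)^2$, $R=(\sum_ir_i)^{1/2}$ and $R_i(x)=R(x^i)$, and define
\[
v_i^j=\frac{\partial_ih_j}{\max\{R,R_i,\sigma\}}\qquad\text{and}\qquad u^j_i=P_tv^j_i .
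\]
Then $v$ is a flow avoiding $J$, and by convexity so is $u$. Moreover $\vartheta(u)\le\vartheta(v)\le\Gamma/\sigma^4\le\sigma^4$. For each $j$ we have
\begin{equation}\label{e:smooth}
\sum_i\int\left((u^j_i)^2+|\nabla u^j_i|^2\right)\le1+\frac1t,
\end{equation}
so (i) follows from \eqref{e:div}.

For (ii), note first that
\[
\sum_j\int g_j\dv u^j=e^t\sum_{i,j}\int v_i^j\,\partial_ih_j\ge\int\sum_i\frac{r_i}{\max\{R,R_i,\sigma\}} .
\]
The last integrand falls short of $R$ by at most $\sigma$ where $R<\sigma$, and by at most $\sigma^{-2}\sum_ir_i|R_i-R|$ elsewhere. Now $\sum_i\int r_i^2\le3\Gamma$, and
\[
\sum_i\int(R_i-R)^2\le4\sum_{i,j}\int|\nabla\partial_ih_j|^2\le4\sum_{j,T}|T|^2e^{-2t|T|}\hat g_j(T)^2\le t^{-2}.
\]
By Cauchy--Schwarz, $\sum_j\int g_j\dv u^j\ge\int R-2\sigma$.

To bound $\int R$, let $R^{(j)}=(\sum_i(\partial_ih_j)^2)^{1/2}$. Applying Theorem \ref{t:bobkov} with the coordinates in $J$ fixed gives
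\[
I(a_j)\le\overline{R^{(j)}}+\overline{I(h_j)}+I\big(|\overline{h_j}-a_j|\big).
\]
Since $I(h_j)=I(|h_j-g_j|)$, Jensen's inequality shows that each of the last two terms has integral at most $I(\delta)$. By convexity the vector $\big(\overline{R^{(j)}}\big)_j$ has length at most $\overline R$. Hence $\frac1{\sqrt2}\int\Psi(a)\le\int R+6I(\delta)$, which proves (ii).

For (iii), let $\kappa=d^{-2/5}$ and let $\tilde u^j_i$ be $u^j_i$ truncated to $[-\kappa,\kappa]$. Then $\sum_{i,j}|u_i^j-\tilde u_i^j|\le1/\kappa$. Define fields $k^j$ by $k^j_i=\tilde u^j_i|\tilde u^j_i|$, and put $Z=\sum_j|\dv k^j|$. We have $(-x_i\tilde u_i^j)_+^2=\frac12\big((\tilde u_i^j)^2-x_ik_i^j\big)$, so Cauchy--Schwarz gives
\[
W_u\le\sqrt{d(1+Z)/2}+1/\kappa\le\sqrt{d/2}\,(1+Z)+1/\kappa .
\]
Each $k_i^j$ is a $2\kappa$-Lipschitz function of $u_i^j$ which vanishes at zero. Thus $\|Z\|_2\le6\kappa\sqrt{1+1/t}$ by \eqref{e:div} and \eqref{e:smooth}. The claim follows, since $\int_{S'}Z\le d^{-1/4}\|Z\|_2$ and $\mu(S')/\kappa\le d^{-1/10}$.
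\end{proof}

Given $J$, let $U$ be the set of vertices incident with an edge of $G$ whose direction is in $J$. The next two lemmas bound $S\setminus U$ and $S\cap U$ from below. In both, $C$ and $K$ are constants, $|J|\le K$, and the $o(1)$ terms are uniform in $g$, $J$ and $u$.

\begin{lemma}\label{l:transfer}
There is $C'=C'(C,\lambda)$ with the following property. Fix a labelling $g$ and a flow $u$ avoiding $J$ with $\|\dv u^j\|_2\le K$ for each $j$. Then wop every separation of $G$ with $\mu(D(g))\le Cd^{-1/2}$ satisfies
\[
\sum_j\int g_j\dv u^j\le\int_{S\setminus U}W_u+C'\vartheta(u)^{1/4}+o(1).
\]
\end{lemma}
\begin{proof}
Let $q=(1-p)^{|J|}=1-O(p)$, and let $\iota=q^{-1}\one_{V\setminus U}$. For $i\notin J$ put $\omega_i(x)=p^{-1}\one[xx^i\in G]\,\iota(x^i)$. For fixed $x$, the variables $\iota(x)$ and $\omega_i(x)$, $i\notin J$, depend on disjoint sets of edges. They are therefore independent, and each has mean one. Define
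\[
w^j_i=x_iu^j_i\quad(j=1,2,3),\qquad w^0_i=\max_j(-x_iu^j_i)_+,\qquad N_j=\iota\sum_{i\notin J}w_i^j(\omega_i-1)\quad(j=0,\dots,3).
\]
Then $\E N_j(x)=0$. Since $\sum_i(w_i^j)^2\le1$, expanding the fourth power gives $\E\|N_j\|_4^4=O(p^{-2}+\vartheta(u)p^{-3})$.

Changing one edge affects $N_j$ at $O(d)$ vertices, and $|N_j|\le d^{O(1)}$. So $|U|$, $n\|N_j\|_4^4$ and $n\int g_jN_j$ are tame. By \eqref{e:tame}, wop
\[
\|\iota-1\|_2=o(1),\qquad\int g_jN_j=o(1)\quad(j\ge1),\qquad\|N_j\|_4^4=O(p^{-2}+\vartheta(u)p^{-3})\quad(j\ge0).
\]
Take a separation as in the statement and write $D=D(g)$. By H\"older's inequality,
\begin{equation}\label{e:holder}
\int_D|N_j|\le\mu(D)^{3/4}\|N_j\|_4=O\big(\vartheta(u)^{1/4}\big)+o(1),
\end{equation}
where the implicit constant depends only on $C$ and $\lambda$.

The functions $z_i^j=\iota\,\omega_iu_i^j$, with $z_i^j=0$ for $i\in J$, form a field supported on the edges of $G$, and $\dv z^j=\iota\dv u^j+N_j$. In $\int_{A_j}\dv z^j$ the edges inside $A_j$ cancel, and every other edge of $G$ at $A_j$ leads to $S$. Hence
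\[
\sum_j\int_{A_j}\dv z^j=\frac1n\sum_{s\in S}\sum_j\sum_{i:\,s^i\in A_j}-s_iz^j_i(s)\le\int_S(\iota W_u+N_0).
\]
By \eqref{e:holder}, the right-hand side is at most $\int_{S\setminus U}W_u+O(\vartheta(u)^{1/4})+o(1)$.

It remains to compare the left-hand side with $\sum_j\int g_j\dv u^j$. We have $\int g_j\dv z^j=\int g_j\dv u^j+o(1)$. Furthermore, $g_j$ and $\one_{A_j}$ agree outside $D$, and $\int_D|\dv z^j|\le q^{-1}K\mu(D)^{1/2}+\int_D|N_j|$. A second use of \eqref{e:holder} completes the proof.
\end{proof}

\begin{lemma}\label{l:matching}
Fix a labelling $g$ with $b(g)\le Cd^{-1/2}$, and let $a_j=\overline{g_j}$. Then wop every separation of $G$ with $\mu(D(g))\le Cd^{-1/2}$ satisfies
\[
\sqrt d\,\mu(S\cap U)\ge\frac\lambda2\sum_j\Inf(a_j)-o(1).
\]
\end{lemma}
\begin{proof}
Call an edge a \emph{$J$-edge} if its direction is in $J$. Each bichromatic edge lies in the boundary of exactly two of the sets $g^{-1}(j)$. So the number $m$ of bichromatic $J$-edges of $Q^d$ satisfies
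\[
m=\frac n2\sum_j\sum_{i\in J}\int|\partial_ig_j|\ge\frac n2\sum_j\Inf(a_j).
\]
Let $\mathcal M$ be the set of bichromatic $J$-edges of $G$ which meet no other $J$-edge of $G$, and each of whose ends lies in at least $\frac{pd}2$ monochromatic edges of $G$ with direction outside $J$. Only $o(n)$ vertices lie in more than $\frac d4$ bichromatic edges of $Q^d$. A bichromatic $J$-edge which avoids these vertices belongs to $\mathcal M$ with probability $(1-o(1))p$. Since $|\mathcal M|$ is tame, wop $|\mathcal M|\ge pm-o(pn)$.

Let $Y(x)$ be the number of $i\notin J$ with $xx^i\in G$ and $x^i\in U$. This is binomial with mean at most $Kp^2d=O(1)$, so by \eqref{e:tame} wop $\|Y\|_2=O(1)$.

Suppose that an edge of $\mathcal M$ misses $S$. Then it lies inside some $A_j$, and one of its ends $v$ has $g(v)\neq j$. Every neighbour of $v$ in $G$ lies in $A_j\cup S$, so those with label $g(v)$ lie in $D(g)$. Thus $v\in U$ contributes at least $\frac{pd}2$ to the sum $\sum_{x\in D(g)}Y(x)$, which is at most $n\mu(D(g))^{1/2}\|Y\|_2=O(nd^{-1/4})$. Hence only $O(nd^{-3/4})=o(pn)$ edges of $\mathcal M$ miss $S$. As $\mathcal M$ is a matching inside $U$, the lemma follows.
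\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mixed}]
There are $4^n$ partitions $(S,A_1,A_2,A_3)$ of $V$. If at least $2n/p$ edges of $Q^d$ join different sets $A_j$, then the partition is a separation of $G$ with probability at most $e^{-2n}$. So whp no separation has this many such edges.

Given a separation with $\mu(S)\le d^{-1/2}$, label $A_j$ with $j$ and $S$ with $1$. The resulting labelling has $b\le\frac4{pd}+2\mu(S)$. By Lemma \ref{l:net}, there are $C=C(\lambda)$ and $\beta\le Cd^{-1/2}$ such that whp each of these separations has some $g\in\cG_\beta$ with $\mu(D(g))\le Cd^{-1/2}$.

Let $C'$ be as in Lemma \ref{l:transfer}. Choose $t\in(0,1)$ so that $\delta:=2(C'+2)\sqrt t$ satisfies $\delta\le\frac12$ and $6I(\delta)\le\frac\eta4$. Choose $\sigma\in(0,1)$ so that $(C'+2)\sigma\le\frac\eta4$. To each $g\in\cG_\beta$ we associate at most four flows. For each $j$ we take, with $J=\emptyset$, the flow whose only non-zero field is $u^j=t^{-1/2}\nabla\int_0^tP_sg_j\,ds$; this is a flow by Lemma \ref{l:heat}. If $g$ satisfies the hypothesis of Lemma \ref{l:flow}, we also take the set $J$ and the flow given there. Whp the conclusions of Lemmas \ref{l:transfer} and \ref{l:matching} hold for all these choices.

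Now take a separation and its labelling $g$. Lemma \ref{l:transfer}, applied to the first three flows, gives
\[
\|g_j-P_tg_j\|_1=2\int g_j(g_j-P_tg_j)\le2\sqrt t\,(1+C'+o(1))\le\delta .
\]
So the fourth flow is defined. Lemmas \ref{l:flow} and \ref{l:transfer} then give
\[
\frac1{\sqrt2}\int\Psi(a)\le\sqrt{d/2}\,\mu(S\setminus U)+\frac\eta2+o(1).
\]
Multiplying by $\sqrt2$ and adding the bound of Lemma \ref{l:matching} gives the required inequality. Finally, $|\int a_j-\mu(A_j)|\le\mu(D(g))=o(1)$.
\end{proof}

We now estimate the right-hand side in Theorem \ref{t:mixed}.

\begin{lemma}\label{l:profile}
Let $a\colon\{-1,1\}^J\to[0,1]^3$ satisfy $\sum_ja_j=1$, let $\mu_j=\int a_j$, and put $c_\lambda(a)=\int\Psi(a)+\frac\lambda2\sum_j\Inf(a_j)$.
\begin{enumerate}[(i)]
\item If $\lambda\ge2\gamma$, then $c_\lambda(a)\ge\gamma\sum_j\|\mu_j\|$.
\item If $\lambda\le\gamma$, then $c_\lambda(a)\ge\lambda\Lambda(\mu_1,\mu_2)$.
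\end{enumerate}
\end{lemma}
\begin{proof}
Averaging out one coordinate at a time shows that $\int|a_j-\mu_j|\le\Inf(a_j)$. Hence $\|\mu_j\|\le\int\|a_j\|+\Inf(a_j)$, and (i) follows from Lemma \ref{l:psi}.

For (ii), we claim that every $s\colon\{-1,1\}^J\to[0,1]$ satisfies
\begin{equation}\label{e:two}
3\int s(1-s)+\Inf(s)\ge\tau\Big(\int s\Big).
\end{equation}
Let $r,r'$ be independent and uniform in $[0,1]$, and let $m=\mu(s>r)$ and $m'=\mu(s>r')$. Then $\int s=\E m$ and $\int s(1-s)=\E(m-m')_+=\frac12\E|m-m'|$. By Lemma \ref{l:edge}, $\Inf(s)=\E\Inf(\one_{s>r})\ge\E\tau(m)$. Since $\tau(x)=\frac{1+x}2-\frac32|x-\frac13|$, we have
\[
\tau(\E m)-\E\tau(m)\le\tfrac32\E|m-\E m|\le\tfrac32\E|m-m'|,
\]
which proves \eqref{e:two}. Now (ii) follows from Lemma \ref{l:psi} and \eqref{e:two}, applied to $a_1$, $a_2$ and $1-a_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dense}]
The upper bound follows from Theorem \ref{t:CK}. For the lower bound we may assume by monotonicity that $p=2^{1-d}B$, so that $\lambda=2\gamma$. We may also assume that $\tw(G)+1\le n/\sqrt d$, since $\gamma<1$.

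By Lemma \ref{l:sep} there is a separation with $|S|\le\tw(G)+1$ and $\mu(A_j)\le\frac12$ for each $j$. For this separation $\sum_j\|\mu(A_j)\|=1-o(1)$. Theorem \ref{t:mixed} and Lemma \ref{l:profile} (i) show that whp $\sqrt d\,\mu(S)\ge\gamma-O(\eta)$, and $\eta>0$ was arbitrary.
\end{proof}

\section{The sparse regime: Proof of Theorem \ref{t:sparse}}\label{s:sparse}
By passing to subsequences, we may assume that $pd\to c\in(1,\infty]$ and $p\sqrt d\to\lambda\in[0,\gamma]$. We write $G=Q^d_p$ and begin with the upper bound.

\begin{lemma}\label{l:upper}
Whp $\pw(G)\le\left(\frac23y(c)^2+o(1)\right)pn$.
\end{lemma}
\begin{proof}
Let $M=\lceil\log d\rceil$. Call $e\in G$ \emph{relevant} if both its ends lie in components of $G-e$ of order at least $M$. Split $Q^d$ into two halves along the direction of $e$. If an end of $e$ lies in a component of order less than $M$ inside its own half, then another edge of $G$ leaves this component with probability at most $Mp=o(1)$. The two halves are independent, so by \eqref{e:local} the edge $e$ is present and relevant with probability at most $(y(c)^2+o(1))p$. This bound is trivial if $c=\infty$.

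Changing one edge affects the relevance of at most $d^{O(M)}=2^{o(d)}$ edges. By Lemma \ref{l:edge} and \eqref{e:tame}, whp at most $k=\left(\frac23y(c)^2+o(1)\right)pn$ relevant edges leave each initial segment of the binary order. The graph of relevant edges then has path-width at most $k$. Indeed, we may take the bag of $v$ to consist of $v$ and all earlier vertices with a neighbour at or after $v$.

Components of $G$ of order less than $2M$ have path-width less than $2M$, so consider a larger component. Call a set of fewer than $M$ of its vertices a \emph{twig} if exactly one edge leaves it. No two twigs cover the component, so the maximal twigs are disjoint and pairwise non-adjacent. After they are deleted, every remaining edge is relevant. We can restore a maximal twig by duplicating an original bag which contains its neighbour and adding the twig to the copy. Hence $\pw(G)\le k+2M$.
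\end{proof}

For the lower bound the main case is $\lambda=0$, which we assume until the final proof of this section. We first show that Lemma \ref{l:edge} survives the deletion of a set much smaller than a middle layer.

\begin{lemma}\label{l:robust}
Let $A,Z\subseteq V$ with $\mu(Z)=o(d^{-1/2})$. Then at least $(\tau(\mu(A))-o(1))n$ edges of $Q^d-Z$ leave $A$, uniformly in $A$.
\end{lemma}
\begin{proof}
We may assume that there are at most $n$ such edges. Let $f=\one_A$. Let $f_i(x)$ equal $\partial_if(x)$ if $x,x^i\notin Z$, and zero otherwise. Put $m_i=\mu(f_i\ne0)$, so that $\sum_im_i\le2$. For any field $u$,
\begin{equation}\label{e:Z}
\Big|\sum_i\int(\partial_if-f_i)u_i\Big|\le\int_Z\sum_i|u_i|\le\mu(Z)\sqrt d\,\max|u| .
\end{equation}
Fix $t\in(0,1)$. Applying \eqref{e:Z} to the field $u$ of Lemma \ref{l:heat} gives
\begin{equation}\label{e:high}
\sum_T(1-e^{-t|T|})\hat f(T)^2=\int f\dv u=\sum_i\int f_iu_i+o(1)\le\frac t2+o(1).
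\end{equation}
Fix $\zeta>0$ and let $J=\{i:m_i\ge\zeta\}$, so that $|J|\le2/\zeta$. Put $r=1+e^{-t}<2$. We apply \eqref{e:Z} to the field $\nabla P_tf$ restricted to directions outside $J$, and then use Cauchy--Schwarz and \eqref{e:hyper}. This gives
\begin{align*}
\sum_{T\not\subseteq J}e^{-t|T|}\hat f(T)^2&\le\sum_{i\notin J}\int\partial_if\,\partial_iP_tf=\sum_{i\notin J}\int f_i\,\partial_iP_tf+o(1)\\
&\le\sum_{i\notin J}\|P_{t/2}f_i\|_2\|\partial_iP_{t/2}f\|_2+o(1)\le\Big(\frac1t\sum_{i\notin J}m_i^{2/r}\Big)^{1/2}+o(1).
\end{align*}
The last sum is at most $2\zeta^{2/r-1}$. So for small $\zeta=\zeta(t)$, adding \eqref{e:high} yields $\sum_{T\not\subseteq J}\hat f(T)^2\le2t$ for large $d$.

It follows that the density of $A$ in a random subcube with free coordinates $J$ has variance at most $2t$. We apply Lemma \ref{l:edge} in each of these subcubes. As $\tau$ is $2$-Lipschitz, at least $(\tau(\mu(A))-2\sqrt{2t})n$ edges with direction in $J$ leave $A$. At most $|J||Z|=o(n)$ of them meet $Z$, and $t$ was arbitrary.
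\end{proof}

We now expose $G$ in two rounds. Fix a constant $c_1\in(1,c)$ and put $y_1=y(c_1)$ and $p_1=\frac{c_1}d$. Write $G=G_1\cup G_2$, where $G_1\sim Q^d_{p_1}$ and $G_2\sim Q^d_{p_2}$ are independent and $p_2\ge p-p_1=\Omega(p)$. Let $X$ be the set of vertices in components of $G_1$ of order at least $d$, and let
\[
\beta=p+\frac{\log d}d .
\]
For a vertex $v$, the quantity $\rho(M)=\E\big[\deg_{G_1}(v)\one[\deg_{G_1}(v)>M]\big]$ is at most $\sum_{k>M}c_1^k/(k-1)!$, and so decays faster than any exponential in $M$.

\begin{lemma}\label{l:approx}
There is a constant $C$ such that whp, for every separation of $G$ with $|S|\le pn$, some $g\in\cG_{C\beta}$ satisfies $\mu(X\cap D(g))=O(\beta)$.
\end{lemma}
\begin{proof}
Since $\rho(\log d)=o(1/d)$, whp the degrees in $G_1$ which exceed $\log d$ sum to at most $n/d$. In that case, for every $S$ with $|S|\le pn$, the graph $G_1[X]-S$ has at most $\frac nd+pn\log d+\frac nd\le2pn\log d$ components. Consider pairs consisting of such a set $S$ and a map $X\setminus S\to\{1,2,3\}$ which is constant on these components. Their number is at most
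\[
(e/p)^{pn}\,3^{2pn\log d}\le\exp(4pn\log d).
\]
If a pair has at least $5pn(\log d)/p_2$ bichromatic edges of $Q^d$ inside $X\setminus S$, then $G_2$ misses all of them with probability at most $\exp(-5pn\log d)$. So whp, in every separation of $G$ with $|S|\le pn$, only $O(n\log d)$ edges of $Q^d$ join different sets $A_j\cap X$. Define $f$ on $X$ to be $j$ on $A_j$ and $1$ on $S$. Then the proportion $\beta'$ of edges of $Q^d$ which lie inside $X$ and are bichromatic under $f$ is $O(\beta)$.

To extend $f$ to $V$, we show that $X$ is well spread. We use disjoint subcubes, as in \cite{AKS,EKK}. Fix $\alpha'>0$ with $c_1(1-2\alpha')>1$. Given a walk $x_0x_1x_2x_3$ in $Q^d$, choose $\lfloor\alpha'd\rfloor$ directions $k$ which it does not use. Partition $Q^d$ into subcubes by fixing these coordinates and those used by the walk. Distinct vertices of the form $x_l^k$ lie in distinct subcubes. By \eqref{e:local}, each independently lies in a component of order at least $d$ within its subcube, with probability bounded away from zero.

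By the Chernoff bound, there is therefore a constant $\alpha>0$ such that, with probability $1-e^{-\Omega(d)}$, at least $\alpha d$ directions $k$ satisfy $x_0^k,x_1^k,x_2^k,x_3^k\in X$. Call a vertex \emph{bad} if it lies on a walk for which this fails. Whp the bad vertices have measure at most $\frac1d$.

Every other vertex $v$ has at least $\alpha d$ neighbours in $X$. Choose one of them uniformly and independently, and let $\tilde f(v)$ be its label under $f$. Put $\tilde f=1$ on bad vertices. For a uniformly random walk $x_0x_1x_2x_3$ we have
\[
\E\,b(\tilde f)\le\frac2d+\alpha^{-2}\,\mathbb P\big(x_1\text{ is not bad},\ x_0,x_3\in X,\ f(x_0)\ne f(x_3)\big).
\]
On the last event, a uniformly random direction $k$ places the walk $x_0x_0^kx_1^kx_2^kx_3^kx_3$ inside $X$ with probability at least $\alpha$, and then one of its five edges is bichromatic. Unconditionally, each of these edges is uniformly distributed. Hence $\E\,b(\tilde f)\le\frac2d+5\alpha^{-3}\beta'$. Directly from the definition, we also have $\E\,\mu(x\in X:\tilde f(x)\ne f(x))\le\frac1d+\alpha^{-1}\beta'$.

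So some outcome $\tilde f$ makes both quantities $O(\beta)$. Applying Lemma \ref{l:net} to $\tilde f$ gives the required $g$.
\end{proof}

Since $\lambda=0$ and $p\ge\frac1d$, we have $\beta^2\sqrt d/p\to0$. Choose $\omega\to\infty$ with $\omega\le\log d$ and $\omega^3\beta^2\sqrt d/p\to0$. Let $M=\lceil\omega\beta/p\rceil$ and $\Delta=\lceil\omega\sqrt d\rceil$. Then $M\to\infty$, $M\le d$ and
\begin{equation}\label{e:par}
\beta/M=o(p),\qquad\Delta M\beta\le\Delta M^2p=o(1).
\end{equation}
For a labelling $g$, a \emph{link} is a union of two disjoint subsets of $X$, each of size at least $M$, such that $g$ takes different constant values on the two subsets and the union induces a connected subgraph of $G$. Let $Y_g$ be the largest number of disjoint links, and write $\Lambda(g)=\Lambda(\int g_1,\int g_2)$.

\begin{lemma}\label{l:links}
For each $g\in\cG_{C\beta}$, wop $Y_g\ge(y_1^2\Lambda(g)-o(1))pn$, where the $o(1)$ term is uniform in $g$.
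\end{lemma}
\begin{proof}
Changing the state of one edge changes $X$ by at most $2d$ vertices, so it changes $Y_g$ by at most $2d+1$. By \eqref{e:tame} it suffices to bound $\E Y_g$.

Let $H$ be a maximal graph of bichromatic edges of $Q^d$ subject to having maximum degree at most $\Delta$ and at most $n$ edges. We claim that
\begin{equation}\label{e:H}
e(H)\ge(\Lambda(g)-o(1))n .
\end{equation}
This is clear if $e(H)=n$. Otherwise, let $Z$ be the set of vertices of degree $\Delta$ in $H$. Then $\mu(Z)\le2/\Delta=o(d^{-1/2})$, and $H$ contains every bichromatic edge of $Q^d-Z$. Each such edge leaves exactly two of the sets $g^{-1}(1)$, $g^{-1}(2)$ and $g^{-1}(\{1,2\})$. So \eqref{e:H} follows from Lemma \ref{l:robust}.

For a graph $F$, let $L(F)$ be the set of vertices in components of order at least $M$. Deleting an edge removes at most $2M$ vertices from $L(F)$. Let $G'$ be obtained from $G_1$ by deleting all edges with an end of degree more than $M$. Let $G^*$ be obtained from $G_1$ by first deleting the bichromatic edges, and then deleting all edges with an end of degree more than $M$ in what remains.

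We have $X\subseteq L(G_1)$ and $\E|L(G_1)\setminus L(G')|\le2M\rho(M)n=o(n)$. By symmetry, each vertex lies in $X\setminus L(G')$ with probability $o(1)$. By Harris's inequality \cite{Harris} and \eqref{e:local}, any two vertices both lie in $X$ with probability at least $y_1^2-o(1)$. Moreover, $G^*$ contains all monochromatic edges of $G'$, so $\E|L(G')\setminus L(G^*)|=O(M\beta n)$. Let $H^*=H[L(G^*)]$. Since $H$ has maximum degree at most $\Delta$, it follows from \eqref{e:par} that
\begin{equation}\label{e:Hstar}
\E\,e(H^*)\ge y_1^2e(H)-o(n).
\end{equation}

Condition on $G^*$, which is independent of the edges of $H$. As in \cite{EKK}, we partition $L(G^*)$ into \emph{blocks} which are connected in $G^*$ and have between $M$ and $2M^2$ vertices. To do so, root a spanning tree of each component and repeatedly cut off a minimal full subtree with at least $M$ vertices. Such a subtree has at most $M^2$ vertices, and a final remainder of fewer than $M$ vertices is added to the last block.

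Blocks are monochromatic, so each $e\in H^*$ joins two blocks with different labels. Call $e$ \emph{isolated} if it is the only edge of $H\cap G$ which meets these two blocks. This has probability at least $p(1-4M^2\Delta p)=(1-o(1))p$. Distinct isolated edges give disjoint pairs of blocks, and such a pair is a link provided that both blocks lie in $X$.

If one of the blocks does not lie in $X$, then an end of $e$ lies in a component of $G_1-e$ whose order is in $[M,d)$. This event is independent of the event $e\in G$, and by \eqref{e:local} it has probability $o(1)$. So the expected number of isolated edges which do not give links is $o(pn)$. The lemma now follows from \eqref{e:H} and \eqref{e:Hstar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sparse}]
By Lemma \ref{l:upper}, it remains to bound $\tw(G)$ from below. We may assume that $\tw(G)+1\le pn$.

If $\lambda>0$, then $y(c)=1$ and $p\le d^{-1/2}$ for large $d$. Take the separation given by Lemma \ref{l:sep} with $X=V$ and $\alpha=\frac13$. Theorem \ref{t:mixed}, Lemma \ref{l:profile} (ii) and \eqref{e:Lambda} show that whp $\sqrt d\,\mu(S)\ge\frac23\lambda-O(\eta)$ for any fixed $\eta>0$, as required.

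Suppose that $\lambda=0$. By \eqref{e:local} and \eqref{e:tame}, whp
\[
\mu\big(X\cap g^{-1}(j)\big)=y_1\int g_j+o(1)\qquad\text{for all $g\in\cG_{C\beta}$ and all $j$.}
\]
Whp the conclusion of Lemma \ref{l:links} also holds for all these $g$. Take the separation given by Lemma \ref{l:sep} for the set $X$ and $\alpha=\frac13$, and let $g$ be as in Lemma \ref{l:approx}. The sets $X\cap A_j$ and $X\cap g^{-1}(j)$ differ in $o(n)$ vertices. Hence $\int g_1,\int g_2\le\frac13+o(1)$ and $\int g_3\le\frac23+o(1)$, and so $\Lambda(g)\ge\frac23-o(1)$ by \eqref{e:Lambda}.

A link which misses $S$ lies inside a single set $A_j$, and therefore contains at least $M$ vertices of $X\cap D(g)$. Thus, by \eqref{e:par},
\[
\tw(G)+1\ge|S|\ge Y_g-O(\beta n/M)\ge\left(\tfrac23y_1^2-o(1)\right)pn .
\]
Since $y(c_1)\to y(c)$ as $c_1\to c$, the theorem follows.
\end{proof}

\section{Discussion}\label{s:discussion}\label{s:disc}
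Our theorems leave the leading constant open when $p=\lambda/\sqrt d$ with $\gamma<\lambda<2\gamma$. The following heuristic suggests that it is not always the smaller of $\frac23\lambda$ and $\gamma$. Sweep the half-cube $\{x_1=-1\}$ layer by layer, and then the other half. When a proportion $s$ of the first half has been swept, the separator needs about $I(s)n/\sqrt d$ vertices inside that half, and about $psn/2$ more for the edges between the halves. The maximum of the total over $s$ is $f(\lambda)n/\sqrt d$, where
\[
f(\lambda)=\varphi\Big(\frac\lambda2\Big)+\frac\lambda2\,\Phi\Big(\frac\lambda2\Big).
\]
At $\lambda=\frac32\gamma$ this is roughly $0.768$, whereas $\frac23\lambda=\gamma\approx0.798$.

\begin{question}
Let $\lambda>0$ be constant and let $p=\lambda/\sqrt d$. Is it true that whp
\[
\tw(Q^d_p)=\left(\min\left\{\tfrac23\lambda,\,f(\lambda),\,\gamma\right\}+o(1)\right)\frac{2^d}{\sqrt d}\,?
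\]
\end{question}

At the other end of the range, for $p=\frac{1+\epsilon}d$ with $\epsilon$ a small constant, Theorem \ref{t:sparse} gives a tree-width of about $\frac83\epsilon^22^d/d$. We do not expect this to persist when $\epsilon$ tends to zero quickly. By analogy with the binomial random graph, the giant component should then have an excess of order $\epsilon^32^d$, and the excess plus two is an upper bound for the tree-width.

\begin{question}
Let $p=\frac{1+\epsilon}{d}$, where $\epsilon=o(1)$ and $\epsilon d\to\infty$. Is it true that whp $\tw(Q^d_p)=\Theta(\epsilon^22^d/d)$? What is the order of the tree-width closer to the critical point?
\end{question}

\appendix
\section{Proof of Lemma \ref{l:psi}}\label{a:psi}
We first recall why $I(x)\ge2\gamma x(1-x)$. Since $I''=-1/I$, the difference of the two sides has second derivative $4\gamma-1/I$. This is increasing on $(0,\frac12]$ and positive at $\frac12$, so on $[0,\frac12]$ the difference is first concave and then convex. It vanishes at $0$, and it vanishes together with its derivative at $\frac12$. Hence it is non-negative on $[0,\frac12]$, and by symmetry on $[0,1]$.

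Let $q_j=a_j(1-a_j)$, so that $\Psi(a)\ge\gamma\sqrt8\,|q|$. By Cauchy--Schwarz, $\sqrt8\,|q|\ge\sqrt{8/3}\sum_jq_j\ge\frac32\sum_jq_j$, which is the second inequality of the lemma.

For the first, we must show that $\sqrt8\,|q|\ge\sum_j\|a_j\|$. Assume that $a_1$ is the largest coordinate, and let $z=a_2a_3$. Using $q_1=a_1a_2+a_1a_3$ and the two analogous identities, we find that
\[
\tfrac12|q|^2=(a_1a_2+a_1a_3+a_2a_3)^2-a_1a_2a_3=q_1^2+z^2+a_1(1-2a_1)z .
\]
If $a_1\ge\frac12$, then $\sum_j\|a_j\|=2(1-a_1)$ and $z\le\frac14(1-a_1)^2$. Hence
\[
\tfrac12|q|^2\ge\tfrac14(1-a_1)^2\big(4a_1^2-(2a_1-1)\big)\ge\tfrac14(1-a_1)^2,
\]
as required. If $\frac13\le a_1\le\frac12$, then $\sum_j\|a_j\|=1$. Put $w=1-2a_1$. Since $(\frac12-a_2)(\frac12-a_3)\ge0$, we have $z\ge\frac w4$, and so
\[
\tfrac12|q|^2\ge\frac{(1-w^2)^2}{16}+\frac{w^2}{16}+\frac{w^2}{12}\ge\frac1{16}.
\]
This completes the proof. \qed
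\end{document}
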